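\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\liek}{\mathfrak{k}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{A direct Chern--Weil proof of Jeffrey's formulas for the cohomology generators of moduli spaces of flat connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jeffrey found explicit equivariant differential forms for the Atiyah--Bott generators of the cohomology of moduli spaces of flat connections on a surface, and for their extensions to the extended moduli space. We prove both results by writing down one connection on the universal bundle and integrating its characteristic form over the surface. The integral is concentrated on a disc, and each sector of the disc contributes one term of Jeffrey's formula. The proof uses no simplicial manifolds, classifying maps or group homology, and it gives identities between forms rather than between cohomology classes.
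\end{abstract}

\section{Introduction}

Fix a compact connected semisimple Lie group $K$, with Lie algebra $\liek$, and a central element $\beta$. Put $G=K/Z(K)$. The fundamental group $\Pi$ of a closed oriented surface $\Sigma$ of genus $g\ge2$ is the quotient of the free group $\FF$ on $x_1,\dots,x_{2g}$ by the relator $R=\prod_{l=1}^g x_{2l-1}x_{2l}x_{2l-1}^{-1}x_{2l}^{-1}$. The group $K$ acts by conjugation on the spaces
\begin{align*}
Y_\beta&=\{\rho\in\Hom(\FF,K):\rho(R)=\beta\},\\
X_\beta&=\{(\rho,\Lambda)\in\Hom(\FF,K)\times\liek:\rho(R)=\beta e^{\Lambda}\}.
\end{align*}
The quotient $\mathcal M_\beta=Y_\beta/K$ is a moduli space of flat connections. The \emph{extended moduli space} $X_\beta$ contains $Y_\beta$ as the locus $\Lambda=0$.

Over $\Sigma\times Y_\beta$ lies a $K$-equivariant principal $G$-bundle $E$, the \emph{universal bundle}. An invariant polynomial $Q$ on $\liek$ gives an equivariant characteristic class $Q(E)$, which we take with complex coefficients. Pairing it with a point, with the loops $x_j$ and with $[\Sigma]$ gives classes
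\[
a(Q),\quad b^j(Q),\quad f(Q)\ \in\ H^*_K(Y_\beta).
\]
Suppose that $K=SU(N)$ and that $\beta$ generates the center. Then $Y_\beta$ is smooth and $H^*_K(Y_\beta)=H^*(\mathcal M_\beta)$. The Chern polynomials $Q_2,\dots,Q_N$ yield the Atiyah--Bott generators $a_r,b_r^j,f_r$ of this ring ([AB]; see [BR] and [R] for this normalization).\footnote{In [J] the classes $Q_r(E)$ are written as Chern classes of a vector bundle with projectivization $E$ and trivial determinant. This is to be read formally, as $\mathbb U\otimes(\det\mathbb U)^{-1/N}$ for a universal vector bundle $\mathbb U$. As in [J], the fact that the classes generate is background, and no proof below uses it.}

Extending work of Goldman [G], Karshon [K] and Weinstein [W] on the symplectic form, Jeffrey represented all these generators by explicit equivariant forms ([J], Theorem 7.1). She also extended the forms to equivariantly closed forms on $X_\beta$ ([J], Theorem 8.1). Our purpose is to give a simpler proof of these two theorems, for the same forms.

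The proof in [J] replaces $\Sigma$ by the nerve of $\Pi$ and classifies $E$ by a map of simplicial manifolds. It needs equivariant versions of the simplicial de Rham theorem and of Dupont's comparison of two double complexes [Du]. It also needs the Fox calculus description of $[\Sigma]$ in group homology. The later treatments known to us keep the simplicial framework. Racani\`ere ([R], Section 4) derives the representatives in the same way. Huebschmann [H] generalizes the construction using the Kan group of a CW complex. Meinrenken [M] allows general boundary holonomies, again obtaining the underlying forms simplicially.

We stay on the manifold $\Sigma$, cut into a thickened graph and a disc. Over the thickened graph we interpolate linearly between trivial connections, one band at a time. This part contributes nothing to an integral over $\Sigma$. Over the disc we extend the connection radially to zero, and the $4g$ letters of $R$ then produce the $4g$ terms of Jeffrey's formula. On $X_\beta$ one more sector produces her correction term. The only result quoted in the proof is the equivariant Chern--Weil theorem for an ordinary manifold, which [J] also uses. Closedness requires no separate argument, since the forms are fibre integrals of a closed form.

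The ingredients have a history. Integration over simplices of connections is due to Bott and Shulman [B, Sh], and Dupont [Du] applied it to flat bundles. Alekseev and Meinrenken ([AMe], Section 8) use equivariant Bott forms on an ordinary manifold, much as in our Section 3, and also treat families of flat connections. Cutting $\Sigma$ open to a polygon is a familiar way to compute the symplectic form [AMa]. The trivialization of the bundle along the boundary by means of $\Lambda$ comes from [J], Section 8, where the use of a homotopy operator is credited to Weinstein; that operator is interpreted as an integration in [H]. What we add is the smooth connection whose fibre integrals are exactly Jeffrey's forms, and the resulting proof.

Section 2 describes the universal bundle by gluing, and Section 3 defines the forms. Section 4 proves the theorem for $Y_\beta$, and Section 5 the theorem for $X_\beta$.

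\section{The universal bundle}

Write $R=y_1\cdots y_{4g}$ as a word in the letters $x_j^{\pm1}$, and put $w_i=y_1\cdots y_i$ and $w_0=1$. Each of $x_j$ and $x_j^{-1}$ occurs once. Set
\begin{equation}\label{2.1}
\gamma_j^0=w_{i-1}\ \text{ where }y_i=x_j,\qquad
\gamma_j^1=w_{i}\ \text{ where }y_i=x_j^{-1}.
\end{equation}
These are the words so named in [J], Section 7.

We use the standard handle decomposition $\Sigma=\Sigma_0\cup D$. Here $D$ is the unit disc, and $\Sigma_0$ is a disc $V$ with $2g$ bands $B_j=[0,1]^2$ attached along their ends $\{0,1\}\times[0,1]$. The loop $x_j$ is the core of $B_j$, closed up inside $V$. The oriented boundary of $D$ runs along the bands as prescribed by the word $R$.

The universal cover $\tilde\Sigma_0$ consists of discs $pV$ and bands $pB_j$ ($p\in\FF$), where $pB_j$ leads from $pV$ to $px_jV$. Put $L=4g+1$. Choose the angular coordinate $s\in\RR/L\ZZ$ on $D$ so that $\partial D$ lifts to a curve $\ell:\RR\to\partial\tilde\Sigma_0$ with the following properties:
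\begin{itemize}
\item $\ell(s+L)=R\,\ell(s)$;
\item on $[i-1,i]$, for $1\le i\le 4g$, it passes from $w_{i-1}V$ to $w_iV$ along one band;
\item on $[4g,L]$ it stays in $RV$.
\end{itemize}
By (\ref{2.1}), the $i$th arc runs forwards along $\gamma_j^0B_j$ if $y_i=x_j$, and backwards along $\gamma_j^1B_j$ if $y_i=x_j^{-1}$.

Since $Y_\beta$ and $X_\beta$ can be singular, we work over any $K$-manifold $M$ with a smooth equivariant map $\rho:M\to\Hom(\FF,K)=K^{2g}$. Each $p\in\FF$ gives a map $M\to K\to G$, denoted $\rho(p)$. Define a principal $G$-bundle over $\Sigma_0\times M$ by
\begin{equation}\label{2.2}
E_0=(\tilde\Sigma_0\times M\times G)/\FF,\qquad
p\,(\sigma,m,k)=(p\sigma,\,m,\,\rho(p)(m)\,k).
\end{equation}
An element $h\in K$ acts on $E_0$ by $[\sigma,m,k]\mapsto[\sigma,hm,hk]$.

If $\rho$ takes values in $Y_\beta$, then $\rho(R)=1$ in $G$. The same formulas then define the universal bundle $E=(\tilde\Sigma\times M\times G)/\Pi$ over $\Sigma\times M$. It restricts to $E_0$ over $\Sigma_0$, and a lift of $D$ to the universal cover $\tilde\Sigma$ trivializes it over $D$. Thus $E$ is obtained by attaching $D\times M\times G$ to $E_0$ through the map
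\begin{equation}\label{2.3}
\partial D\times M\times G\to E_0,\qquad (s,m,k)\mapsto[\ell(s),m,k].
\end{equation}

\section{Equivariant characteristic forms}

For a $K$-manifold $Z$, let $\Omega^*_K(Z)$ be the Cartan complex of equivariant polynomial maps $\liek\to\Omega^*(Z)$. Its differential is $d_K=d-\iota_\phi$, where $\iota_\phi$ is contraction with the generator of the flow of $\exp(t\phi)$, $\phi\in\liek$. Fix a homogeneous invariant polynomial $Q$ on $\liek$.

We use the equivariant Chern--Weil theorem in the following form ([BGV], Section 7.1; [BT]). \emph{Let $\vartheta$ be an invariant connection, with curvature $F_\vartheta$, on a $K$-equivariant principal $G$-bundle $P\to Z$. Then $Q(F_\vartheta-\iota_\phi\vartheta)$ descends to a $d_K$-closed form on $Z$ which represents $Q(P)\in H^*_K(Z)$.} We call it the characteristic form of $\vartheta$. By its definition it commutes with equivariant pullback.

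Let $K$ act on the trivial bundle $Z\times G$ by $h(z,k)=(hz,hk)$. An invariant connection is then an equivariant 1-form $A\in\Omega^1(Z,\liek)$, and its characteristic form is
\begin{equation}\label{3.1}
Q[A]=Q\bigl(dA+\tfrac12[A,A]-\iota_\phi A-\phi\bigr).
\end{equation}
Let $u:Z\to G$ be equivariant for conjugation. The gauge transformation $(z,k)\mapsto(z,u(z)k)$ commutes with $K$ and carries $A$ to
\[
u\cdot A=\Ad(u)A-du\,u^{-1}.
\]
This is an affine action, and it preserves $Q[A]$. We write $A_u=u\cdot0$, so that
\begin{equation}\label{3.2}
A_1=0,\qquad u\cdot A_v=A_{uv}.
\end{equation}

In fibre integrals we write the differentials of the fibre first. The triangle $\Delta^2=\{t_1,t_2\ge0,\ t_1+t_2\le1\}$ is oriented by $dt_1\wedge dt_2$.

\begin{definition}
For equivariant maps $u,v:Z\to G$, define forms in $\Omega^*_K(Z)$ by
\begin{equation}\label{3.3}
\Phi_1(u)=\int_{[0,1]}Q[tA_u],\qquad
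\Phi_2(u,v)=\int_{\Delta^2}Q[t_1A_u+t_2A_{uv}].
\end{equation}
\end{definition}

These are the pullbacks by $u$ and $(u,v)$ of the forms $\Phi^K_1(Q)$ and $\Phi_2^K(Q)$ of [J], Section 5.3. Indeed, let $\theta_i$ be the left invariant Maurer--Cartan form on the $i$th factor of $G^{n+1}$. The form $\Phi^K_n(Q)$ is defined there as the integral over $\Delta^n$ of the characteristic form of the connection $\sum_{i=0}^n t_i\theta_i$, for the bundle $(g_0,\dots,g_n)\mapsto(g_0g_1^{-1},\dots,g_{n-1}g_n^{-1})$. The equivariant trivializations
\[
(u;k)\mapsto(k,u^{-1}k),\qquad (u,v;k)\mapsto(k,u^{-1}k,(uv)^{-1}k)
\]
turn this connection into $t_1A_u$ and $t_1A_u+t_2A_{uv}$ respectively, because $(u^{-1})^*\theta=A_u$.

\medskip\noindent\emph{Example.} If $Q=\langle\cdot,\cdot\rangle$ is an invariant inner product and $\bar\theta$ is the right invariant Maurer--Cartan form, then
\[
\Phi_1(u)=u^*\bigl(\tfrac16\langle\theta,[\theta,\theta]\rangle+\langle\phi,\theta+\bar\theta\rangle\bigr),\qquad
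\Phi_2(u,v)=-\langle u^*\theta,v^*\bar\theta\rangle .
\]

\noindent\emph{Remark on signs.} The examples in [J] correspond to the opposite orientations of $\Delta^1$ and $\Delta^2$. With that choice one also reverses the homology generators $[x_j]$ and $[\Sigma]$ below. The class in $H^*_K(\mathrm{pt})$ attached to $Q$ appears in (\ref{3.1}) as $Q[0]=Q(-\phi)$. Generating vector fields by $\exp(-t\phi)$, as in [BGV], replaces $\phi$ by $-\phi$ throughout and makes it $Q(\phi)$.

\section{Representatives for the generators}

From now on we write $p$ for $\rho(p)$ in the symbols $A_p$, $\Phi_1(p)$ and $\Phi_2(p,q)$. Define forms in $\Omega^*_K(M)$ by
\begin{equation}\label{4.1}
\tilde a=Q[0],\qquad \tilde b^j=\Phi_1(x_j),\qquad
\tilde f=\sum_{j=1}^{2g}\bigl(\Phi_2(\gamma_j^0,x_j)-\Phi_2(\gamma_j^1,x_j)\bigr).
\end{equation}
These are the forms of [J], Theorem 7.1. There $\tilde f$ is written as the pairing of $\Phi_2^K(Q)$ with the chain $\sum_j(\gamma^0_j-\gamma^1_j)\otimes x_j$.

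\begin{theorem}\label{t4.1}
Suppose that $\rho$ takes values in $Y_\beta$. Then $E\to\Sigma\times M$ has an invariant connection whose characteristic form $\chi$ satisfies, for $v\in V$,
\[
\chi|_{\{v\}\times M}=\tilde a,\qquad \int_{x_j}\chi=\tilde b^j,\qquad \int_\Sigma\chi=\tilde f.
\]
Hence $\tilde a,\tilde b^j,\tilde f$ are $d_K$-closed and represent the pullbacks to $M$ of $a(Q),b^j(Q),f(Q)$. In particular, if $K=SU(N)$, $\beta$ generates the center, $M=Y_\beta$ and $Q=Q_r$, they represent the generators $a_r,b_r^j,f_r$ of $H^*(\mathcal M_\beta)$.
\end{theorem}

\noindent\emph{Proof:} Fix a smooth function $\tau:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$.

\emph{Over $\Sigma_0$.} Regard $\tau$ as a function of the first coordinate on each band. Define an invariant connection on $\tilde\Sigma_0\times M\times G$ by
\begin{equation}\label{4.2}
A=A_p\ \text{ over }pV,\qquad A=(1-\tau)A_p+\tau A_{px_j}\ \text{ over }pB_j.
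\end{equation}
It is smooth, because $\tau$ is constant near the ends of the bands. It is preserved by the action (\ref{2.2}) of $\FF$, by (\ref{3.2}) and because the gauge action is affine. So it descends to $E_0$.

Its characteristic form is $Q[0]$ over $V$ and $Q[\tau A_{x_j}]$ over $B_j$. This gives the first two identities. These forms are pulled back from $M$ and from $[0,1]\times M$ respectively, so neither has a component of degree two along the surface. Therefore
\begin{equation}\label{4.3}
\int_{\Sigma_0}\chi=0.
\end{equation}

\emph{Over $D$.} In the trivialization (\ref{2.3}), the boundary value of the connection is the 1-form $\alpha=\ell^*A$ on $\partial D\times M$. Extend it over $D\times M$ as
\begin{equation}\label{4.4}
t\,\alpha,\qquad t=\tau(\text{radius}),
\end{equation}
where $\alpha$ is pulled back by the angular coordinate $s$. This form vanishes near the center and equals $\alpha$ near $\partial D$. On the other side of $\partial D$, take a collar whose fibres in the bands are parallel to the ends. On this collar (\ref{4.2}) is also the pullback of $\alpha$. So the two pieces form a smooth invariant connection on $E$.

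Consider the sector $i-1\le s\le i$, where $1\le i\le 4g$, and let $\gamma B_j$ be the band along which its arc runs. Here the connection (\ref{4.4}) is
\[
t(1-\tau)\,A_\gamma+t\tau\,A_{\gamma x_j}.
\]
The coefficient $t$ is a function of the radius, going from $0$ to $1$. The coefficient $\tau$ is a function of $s$, going from $0$ to $1$ if the band is traversed forwards and from $1$ to $0$ otherwise. By substitution in each variable, the integral of $\chi$ over the sector is, with the corresponding sign, an integral over the unit square in the $(t,\tau)$-plane. The map $(t_1,t_2)=(t(1-\tau),t\tau)$ takes the interior of this square diffeomorphically onto the interior of $\Delta^2$, and $dt_1\wedge dt_2=t\,dt\wedge d\tau$. By (\ref{3.3}), the sector therefore contributes
\[
\Phi_2(\gamma_j^0,x_j)\ \text{ if }y_i=x_j,\qquad
-\Phi_2(\gamma_j^1,x_j)\ \text{ if }y_i=x_j^{-1}.
\]
On the last sector $4g\le s\le L$ we have $\alpha=A_R=0$, so it contributes nothing. Adding the sectors and using (\ref{4.3}), we obtain $\int_\Sigma\chi=\tilde f$.

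Finally, $\chi$ is $d_K$-closed and represents $Q(E)$. Integration over a closed oriented submanifold of $\Sigma$ commutes with $d_K$ up to sign, and it induces the pairing with the homology class of that submanifold. This proves the remaining assertions. $\square$

\medskip\noindent\emph{Remark.} We have $A_p=\rho(p^{-1})^*\theta$, $\;dA_p=-\frac12[A_p,A_p]$ and $\iota_\phi A_p=\Ad(\rho(p))\phi-\phi$. Substituting these in (\ref{3.1}) exhibits $\tilde b^j$ and $\tilde f$ as polynomials in finitely many of the quantities $\rho(p)^*\theta$ and $\Ad(\rho(p))\phi$. This is Proposition 7.2 of [J].

\section{Extended moduli spaces}

Now let $(\rho,\Lambda):M\to K^{2g}\times\liek$ be a smooth equivariant map with values in $X_\beta$. For instance, $M$ may be the smooth locus of $X_\beta$. As maps to $G$ we have $\rho(R)=e^\Lambda$, so (\ref{2.3}) need no longer be periodic in $s$.

Choose a smooth function $\nu:\RR\to\RR$ with $\nu=0$ on $[0,4g]$ and $\nu(s+L)=\nu(s)+1$. Attach $D\times M\times G$ to $E_0$ through
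\begin{equation}\label{5.1}
(s,m,k)\mapsto[\ell(s),\,m,\,e^{\nu(s)\Lambda(m)}k].
\end{equation}
Replacing $s$ by $s+L$ changes the triple on the right by the action of $R$, so this map is well defined on $\partial D\times M\times G$. It commutes with $K$. We obtain an equivariant principal $G$-bundle $E_X$ over $\Sigma\times M$, which coincides with $E$ where $\Lambda=0$.

Let $I_K$ be the radial homotopy operator on $\Omega^*_K(\liek)$: pull back by $(\lambda,\xi)\mapsto\lambda\xi$ and integrate over $0\le\lambda\le1$. Let $e_\beta(\xi)=\beta e^\xi$, which equals $e^\xi$ in $G$. The form of [J], Theorem 8.1, is
\begin{equation}\label{5.2}
\tilde f(X)=\tilde f-\Lambda^*I_K\bigl(e_\beta^*\Phi_1^K(Q)\bigr)
=\tilde f-\int_{0\le\lambda\le1}\Phi_1(e^{\lambda\Lambda}).
\end{equation}
In the last expression $e^{\lambda\Lambda}$ is regarded as a map $[0,1]\times M\to G$.

\begin{theorem}\label{t5.1}
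The bundle $E_X$ has an invariant connection whose characteristic form $\chi$ satisfies, for $v\in V$,
\[
\chi|_{\{v\}\times M}=\tilde a,\qquad \int_{x_j}\chi=\tilde b^j,\qquad \int_\Sigma\chi=\tilde f(X).
\]
Hence $\tilde a,\tilde b^j,\tilde f(X)$ are $d_K$-closed and represent the K\"unneth components of $Q(E_X)$. On $Y_\beta$ they restrict to the forms of Theorem \ref{t4.1}, so they represent extensions of $a(Q),b^j(Q),f(Q)$ to the extended moduli space.
\end{theorem}

\noindent\emph{Proof:} The connection (\ref{4.2}) on $E_0$ was constructed without any condition on $\rho(R)$. In the trivialization (\ref{5.1}) its boundary value is $\alpha=e^{-\nu\Lambda}\cdot\ell^*A$. Extend it over $D$ by (\ref{4.4}).

Since $\nu=0$ on $[0,4g]$, only the last sector differs from the previous proof. There $\ell^*A=A_R=A_{e^\Lambda}$, and (\ref{3.2}) gives
\[
\alpha=A_{e^{\lambda\Lambda}},\qquad \lambda=1-\nu(s).
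\]
As $s$ goes from $4g$ to $L$, the coefficient $\lambda$ goes from $1$ to $0$. With the square oriented by $dt\wedge d\lambda$, this sector therefore contributes
\[
-\int_{[0,1]^2}Q[tA_{e^{\lambda\Lambda}}]=-\int_{0\le\lambda\le1}\Phi_1(e^{\lambda\Lambda}).
\]
This is the extra term in (\ref{5.2}). It vanishes when $\Lambda$ is identically zero, which proves the assertion about $Y_\beta$. $\square$

\medskip\noindent\emph{Remark.} The forms $\tilde a,\tilde b^j,\tilde f(X)$ are defined on all of $K^{2g}\times\liek$. Theorem \ref{t5.1} shows that they are closed on every $K$-manifold mapping equivariantly into $X_\beta$, whether or not its image meets the singular points. One may prefer to express closedness at singular points by identities on $K^{2g}\times\liek$. These are $d_K\tilde a=d_K\tilde b^j=0$, which hold because $E_0$ and its connection exist there, and
\[
d_K\tilde f(X)=\Phi_1(R)-\Phi_1(e^\Lambda).
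\]
The right side is the difference of the pullbacks of one form by two maps that agree on $X_\beta$. This identity is essentially the computation in [J], Section 8, and it follows at once from Stokes' theorem. On $\Delta^2$ that theorem gives $d_K\Phi_2(u,v)=\Phi_1(uv)-\Phi_1(u)-\Phi_1(v)$, so
\[
d_K\tilde f=\sum_{i=1}^{4g}\bigl(\Phi_1(w_i)-\Phi_1(w_{i-1})\bigr)=\Phi_1(R).
\]
On the square it gives $d_K\int_{[0,1]^2} Q[tA_{e^{\lambda\Lambda}}]=\Phi_1(e^\Lambda)$, because the connection is gauge equivalent to $0$ on the three sides other than $\lambda=1$.

\section*{References}

\noindent[AMa] Alekseev, A., Malkin, A., Symplectic structure of the moduli space of flat connection on a Riemann surface, \emph{Comm. Math. Phys.} \textbf{169} (1995), 99--119.

\smallskip\noindent[AMe] Alekseev, A., Meinrenken, E., The Atiyah algebroid of the path fibration over a Lie group, \emph{Lett. Math. Phys.} \textbf{90} (2009), 23--58; arXiv:0810.4402.

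\smallskip\noindent[AB] Atiyah, M.F., Bott, R., The Yang--Mills equations over Riemann surfaces, \emph{Phil. Trans. R. Soc. Lond.} \textbf{A 308} (1983), 523--615.

\smallskip\noindent[BGV] Berline, N., Getzler, E., Vergne, M., \emph{Heat Kernels and Dirac Operators}, Springer-Verlag, 1992.

\smallskip\noindent[BR] Biswas, I., Raghavendra, N., Canonical generators of the cohomology of moduli of parabolic bundles on curves, \emph{Math. Ann.} \textbf{306} (1996), 1--14; arXiv:alg-geom/9407003.

\smallskip\noindent[B] Bott, R., On the Chern--Weil homomorphism and the continuous cohomology of Lie groups, \emph{Advances in Math.} \textbf{11} (1973), 289--303.

\smallskip\noindent[BT] Bott, R., Tu, L.W., Equivariant characteristic classes in the Cartan model, in \emph{Geometry, Analysis and Applications (Varanasi, 2000)}, World Scientific, 2001; arXiv:math/0102001.

\smallskip\noindent[Du] Dupont, J.L., Simplicial de Rham cohomology and characteristic classes of flat bundles, \emph{Topology} \textbf{15} (1976), 233--245.

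\smallskip\noindent[G] Goldman, W., The symplectic nature of fundamental groups of surfaces, \emph{Advances in Math.} \textbf{54} (1984), 200--225.

\smallskip\noindent[H] Huebschmann, J., Extended moduli spaces and the Kan construction. II. Lattice gauge theory, arXiv:dg-ga/9506006.

\smallskip\noindent[J] Jeffrey, L.C., Group cohomology construction of the cohomology of moduli spaces of flat connections on 2-manifolds, \emph{Duke Math. J.} \textbf{77} (1995), 407--429; arXiv:alg-geom/9404012.

\smallskip\noindent[K] Karshon, Y., An algebraic proof for the symplectic structure of moduli space, \emph{Proc. Amer. Math. Soc.} \textbf{116} (1992), 591--605.

\smallskip\noindent[M] Meinrenken, E., Witten's formulas for intersection pairings on moduli spaces of flat $G$-bundles, \emph{Advances in Math.} \textbf{197} (2005), 140--197; arXiv:math/0312355.

\smallskip\noindent[R] Racani\`ere, S., Kirwan map and moduli space of flat connections, arXiv:math/0306341.

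\smallskip\noindent[Sh] Shulman, H.B., \emph{Characteristic classes and foliations}, Ph.D. thesis, University of California, Berkeley, 1972.

\smallskip\noindent[W] Weinstein, A., The symplectic structure on moduli space, in \emph{The Floer Memorial Volume}, Birkh\"auser, 1995, 627--635.

\end{document}
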